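\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}

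\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Rigid bundles on hyperk\"ahler fourfolds via Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of O'Grady's theorem on the existence and uniqueness of rigid slope-stable vector bundles on generic polarized hyperk\"ahler varieties of Type $K3^{[2]}$. The known proof of uniqueness goes through Lagrangian fibrations. We work instead on Hilbert squares of $K3$ surfaces $S$ of Picard number one and large degree. There a stable bundle with the prescribed invariants is forced to come from the exterior square of a spherical bundle on $S$, and uniqueness reduces to Mukai's argument on the surface.
\end{abstract}
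\maketitle

\section{Introduction}

\subsection{Background and motivation}
A rigid stable vector bundle on a $K3$ surface is determined by its Chern character. The reason, found by Mukai~\cite{Mu}, is that two such bundles have Euler pairing $2$, so that there is a non zero map from one to the other. O'Grady~\cite{OG1} proved an analogous statement for hyperk\"ahler (HK) varieties of Type $K3^{[2]}$. In dimension four Mukai's argument breaks down, because a positive Euler pairing may be accounted for by $\Ext^2$.

O'Grady specializes to a Lagrangian fibration. He compares two bundles on the smooth fibers by means of the theory of semi-homogeneous bundles and a monodromy computation, and he controls the singular fibers by a further degeneration. The extension to Type $K3^{[n]}$ in~\cite{OG2} and the account in the recent survey~\cite{OG3} follow the same plan. Markman~\cite[Theorem~1.4]{Mk} gives another approach to existence, but we know of no other proof of uniqueness.

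Our purpose is to show that Mukai's argument does suffice, provided one applies it to the restrictions of the bundle to a suitable family of $K3$ surfaces. The resulting proof makes no use of Lagrangian fibrations, Tate--Shafarevich twists, semi-homogeneous bundles, Hermite--Einstein metrics, monodromy, the McKay correspondence, or the deformation theory of pairs.

\subsection{Main results}
The discriminant of a sheaf $\cG$ of rank $r(\cG)$ is
\[
\Delta(\cG):=\ch_1(\cG)^2-2r(\cG)\ch_2(\cG).
\]
Let $q$ denote the Beauville--Bogomolov--Fujiki form. Let $\cK^i_e$ be the moduli space of pairs $(X,h)$, where $X$ is of Type $K3^{[2]}$ and $h$ is a primitive ample class with $q(h)=e$ and $q(h,H^2(X;\ZZ))=i\ZZ$. When non empty, it is an irreducible quasi-projective variety of dimension $20$, see~\cite{DM}. We prove the following result, which is~\cite[Theorem~1.4]{OG1}.

\begin{thm}[O'Grady]\label{main}
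Fix positive integers $r_0,e$, and let $i\in\{1,2\}$ have the same parity as $r_0$. Assume that
\begin{equation}\label{congr}
e\equiv
\begin{cases}
4r_0-10 \pmod{8r_0} & \text{if $r_0\equiv 0 \pmod 4$,}\\
\frac12(r_0-5) \pmod{2r_0} & \text{if $r_0\equiv 1 \pmod 4$,}\\
-10 \pmod{8r_0} & \text{if $r_0\equiv 2 \pmod 4$,}\\
-\frac12(r_0+5) \pmod{2r_0} & \text{if $r_0\equiv 3 \pmod 4$.}
\end{cases}
\end{equation}
For $[(X,h)]$ in a dense Zariski open subset of $\cK^i_e$, there is exactly one isomorphism class of $h$ slope-stable vector bundles $\cE$ on $X$ with
\begin{equation}\label{invar}
r(\cE)=r_0^2,\qquad c_1(\cE)=\frac{r_0}{i}h,\qquad
\Delta(\cE)=\frac{r_0^2(r_0^2-1)}{12}c_2(X).
\end{equation}
All cohomology groups of the bundle $End^0(\cE)$ of traceless endomorphisms vanish.
\end{thm}

We deduce it from a statement about specific varieties. Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ D$, where $D$ is ample and $D^2=2m$. Then
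\begin{equation}\label{lattice}
\NS(S^{[2]})=\ZZ L\oplus\ZZ\delta,\qquad q(L)=2m,\quad q(L,\delta)=0,\quad q(\delta)=-2,
\end{equation}
where $L$ is the nef class induced by $D$, and $2\delta$ is the class of the divisor of non reduced subschemes.

\begin{thm}\label{hilb}
Let $S$ be as above, and let $r_0\ge 2$ be a divisor of $m+1$. Let $c\in\frac12\ZZ$ satisfy $r_0^8\le c<\sqrt m$. Then $H:=L-c\delta$ is ample, and there is exactly one isomorphism class of $H$ slope-stable vector bundles $\cE$ on $S^{[2]}$ with
\begin{equation}\label{invarhilb}
r(\cE)=r_0^2,\qquad c_1(\cE)=r_0L-\binom{r_0}{2}\delta,\qquad
\Delta(\cE)=\frac{r_0^2(r_0^2-1)}{12}c_2(S^{[2]}).
\end{equation}
All cohomology groups of $End^0(\cE)$ vanish.
\end{thm}

\subsection{Outline of the paper}
Section~\ref{sec:walls} puts the usual wall-crossing argument in the form that we need.

In Section~\ref{sec:square} we take a stable spherical bundle $\cF$ on $S$, and we characterize $\cF\boxtimes\cF$ among semistable reflexive sheaves on $S\times S$. In particular, its $\ch_2$ cannot be increased by a positive multiple of the diagonal.

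Section~\ref{sec:hilb} proves Theorem~\ref{hilb}. The dual of a stable bundle satisfying~\eqref{invarhilb} gives a semistable reflexive sheaf on $S\times S$. By Grothendieck--Riemann--Roch, its $\ch_2$ exceeds that of $\cF^\vee\boxtimes\cF^\vee$ by a non negative multiple of the diagonal. Hence Section~\ref{sec:square} applies, and it yields a non zero map to a standard bundle.

In Section~\ref{sec:end} we check that Theorem~\ref{hilb} covers a Zariski dense subset of $\cK^i_e$. Theorem~\ref{main} follows by constructibility.

\subsection{Relation with earlier work}
The bundles $\cE^\pm$ of Section~\ref{sec:hilb} are the bundles $\cF[2]^\pm$ of~\cite{DHOV} and~\cite[\S5]{OG1}. Their Chern classes and cohomology were computed in~\cite{OG1}; we reprove what we need. The idea of concluding from infinitely many Noether--Lefschetz divisors is also taken from~\cite{OG1}. The divisors that we use, and the density of such Hilbert squares, are due to Debarre and Macr\`i~\cite{DM}.

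Section~\ref{sec:walls} adapts~\cite[\S4.C]{HL} and~\cite[\S3]{OG1}. Testing stability for the class $L$ on $S\times S$ is a method of Stapleton~\cite{St}, and polarizations close to $L$ are used in~\cite{OG4} to prove stability of modular bundles. Lemma~\ref{mukai} is a variant of Mukai's argument. The elementary modification in Subsection~\ref{sub:two} goes back to Langton~\cite{Lt}, and a related computation occurs in~\cite[\S7]{OG1}. What we believe to be new is the proof of uniqueness, namely Item~(2) of Proposition~\ref{square} and its use in Subsection~\ref{sub:unique}.

Besides textbook material and basic facts on $S^{[2]}$ and $\cK^i_e$, we quote four theorems, each stated where it is used. They are Bogomolov's inequality (in Langer's version for nef classes), Kuleshov's existence theorem, the ampleness criterion of Hassett and Tschinkel, and Maruyama's boundedness theorem. A form of each is also used in~\cite{OG1}.

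\subsection{Conventions}
\begin{enumerate}
\item[$\bullet$] We work over $\CC$, and sheaves are coherent. Chern classes are taken in rational cohomology. This loses nothing, since the integral cohomology of $S^{[2]}$ has no torsion. We set $\ch_{\le2}:=\ch_0+\ch_1+\ch_2$, and we identify classes of top degree with numbers.
\item[$\bullet$] (Semi)stable means slope-(semi)stable, and includes torsion free. On a smooth projective fourfold, let $\gamma\ne0$ be a product of three nef rational divisor classes. Then $\gamma$-(semi)stability refers to the slope $c_1(\cG)\gamma/r(\cG)$. If $H$ is a divisor class, $H$-(semi)stable means $H^3$-(semi)stable.
\item[$\bullet$] A vector bundle $\cF$ on a $K3$ surface is \emph{spherical} if $End^0(\cF)$ has no cohomology. In that case $\chi(\cF,\cF)=2$ and $\Ext^1(\cF,\cF)=0$.
\end{enumerate}

\section{Variation of stability along a segment}\label{sec:walls}

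\subsection{Main result}
Let $Z$ be a smooth projective fourfold. For each $t\in[0,1]\cap\QQ$, let $H_t$ be a nef rational divisor class, and let $\Omega_t$ be a product of two such classes. Assume that $\gamma_t:=H_t\Omega_t$ is never zero, and that $\gamma_t=(1-t)\gamma_0+t\gamma_1$.

\begin{dfn}
A \emph{wall} for a torsion free sheaf $\cG$ on $Z$ is a pair $(t,\lambda)$, with $t\in(0,1]\cap\QQ$ and $0\ne\lambda\in\NS(Z)$, such that
\[
\lambda\gamma_t=0,\qquad -\lambda^2\Omega_t\le\frac{r(\cG)^2}{4}\,\Delta(\cG)\Omega_t.
\]
\end{dfn}

\begin{prp}\label{walls}
Let $\cG$ be a torsion free sheaf of rank $r\ge2$ for which there is no wall.
\begin{enumerate}
\item If $\cG$ is $\gamma_1$-semistable, then it is $\gamma_0$-semistable.
\item If $\cG$ is $\gamma_0$-stable, then it is $\gamma_1$-stable.
\end{enumerate}
\end{prp}

\subsection{Proof of Proposition~\ref{walls}}
We use Bogomolov's inequality in the following form~\cite[Theorem~3.2]{La}. If $N_1,N_2,N_3$ are nef classes whose product is numerically non trivial, and $\cA$ is $N_1N_2N_3$-semistable, then
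\begin{equation}\label{bog}
\Delta(\cA)N_2N_3\ge0.
\end{equation}

For a saturated subsheaf $\cA\subset\cG$ of rank $0<a<r$, let $\lambda_\cA:=rc_1(\cA)-ac_1(\cG)$. Embed $\cG$ in a direct sum of copies of a line bundle $\cM$. Then $ac_1(\cM)-c_1(\cA)$ is effective or zero. Hence the pairs $(\lambda_\cA\gamma_0,\lambda_\cA\gamma_1)$ are bounded above in both coordinates. Their denominators are bounded too, so finitely many of these pairs dominate all the others coordinatewise. Thus on $[0,1]$ the function
\[
\varphi(t):=\max_\cA\lambda_\cA\bigl((1-t)\gamma_0+t\gamma_1\bigr)
\]
is the maximum of finitely many affine functions with rational coefficients.

If (1) fails then $\varphi(0)>0\ge\varphi(1)$, and if (2) fails then $\varphi(0)<0\le\varphi(1)$. In either case let $t\in(0,1]$ be the smallest zero of $\varphi$, and let $\cA$ compute $\varphi$ just to the left of $t$. Then $\lambda_\cA\ne0$, the number $t$ is rational, and $\lambda_\cA\gamma_t=0$. Since $\varphi(t)=0$, the sheaf $\cG$ is $\gamma_t$-semistable, and hence so are $\cA$ and $\cG/\cA$. Additivity of the Chern character gives
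\[
a(r-a)\Delta(\cG)+\lambda_\cA^2=r(r-a)\Delta(\cA)+ra\Delta(\cG/\cA).
\]
Multiply by $\Omega_t$ and apply~\eqref{bog} to the three sheaves. Since $a(r-a)\le r^2/4$, we find that $(t,\lambda_\cA)$ is a wall, a contradiction. \qed

\section{Semistable sheaves on the square of a $K3$}\label{sec:square}

\subsection{Main result}
Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ D$, where $D$ is ample and $D^2=2m$. Let $\eta\in H^4(S)$ be the class of a point. We write $D_j,\eta_j$ for the pull-backs of $D,\eta$ by the projection $\pr_j\colon S\times S\to S$, and $\Diag$ for the diagonal. Unless another class is specified, (semi)stability on $S\times S$ refers to $D_1+D_2$.

Let $\cF$ be a stable spherical bundle on $S$ of rank $r_0\ge2$, and let $r:=r_0^2$. Riemann--Roch and $\chi(\cF,\cF)=2$ give $\Delta(\cF)=2(r-1)\eta$, whence
\begin{equation}\label{deltabox}
\Delta(\cF\boxtimes\cF)=2r(r-1)(\eta_1+\eta_2).
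\end{equation}

\begin{prp}\label{square}
With notation as above, the following hold.
\begin{enumerate}
\item The bundle $\cF\boxtimes\cF$ is stable.
\item Let $\cV$ be a semistable reflexive sheaf on $S\times S$ such that
\[
\ch_{\le2}(\cV)=\ch_{\le2}(\cF\boxtimes\cF)+n[\Diag],\qquad n\ge0.
\]
Then $n=0$ and $\cV\cong\cF\boxtimes\cF$.
\end{enumerate}
\end{prp}

\subsection{A preliminary result}

\begin{lmm}\label{mukai}
Let $\cU$ be a semistable (or zero) sheaf on $S$ with $\ch(\cU)=k\ch(\cF)+n\eta$, where $k$ is an integer and $n\ge0$. Then $n=0$ and $\cU\cong\cF^{\oplus k}$.
\end{lmm}

\begin{proof}
We argue by induction on $k$, for $\cF$ and $\cF^\vee$ simultaneously. The case $k=0$ is trivial, so let $k>0$. Passing to $\cU^{\vee\vee}$ increases $n$ by the length of $\cU^{\vee\vee}/\cU$. Hence it suffices to treat the case in which $\cU$ is locally free.

We have $\chi(\cF,\cU)=2k+nr_0>0$. By Serre duality there is a non zero map $\cF\to\cU$ or $\cU\to\cF$. Dualizing both bundles if necessary, we may assume the former. The map is injective, because $\cF$ is stable and $\cU$ is semistable of the same slope. The saturation of $\cF$ in $\cU$ cannot have larger slope, so it agrees with $\cF$ in codimension one. Since $\cF$ is locally free, the two are equal. Thus $\cU/\cF$ is torsion free, and it is semistable or zero. By induction $n=0$ and $\cU/\cF\cong\cF^{\oplus(k-1)}$. The extension splits because $\Ext^1(\cF,\cF)=0$.
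\end{proof}

\subsection{Proof of Item~(1) of Proposition~\ref{square}}
Let $0\ne\cA\subset\cF\boxtimes\cF$ have slope at least that of $\cF\boxtimes\cF$, and let $(x,y)\in S\times S$ be general. The restrictions of $\cA$ to $S\times\{y\}$ and $\{x\}\times S$ are subsheaves of $\cF\otimes\cF(y)$ and $\cF(x)\otimes\cF$, where $\cF(x)$ is the fiber at $x$. So their slopes are at most that of $\cF$. Since $(D_1+D_2)^3=6m(D_1\eta_2+\eta_1D_2)$, both slopes equal that of $\cF$. As $\cF$ is stable, the saturations of the two restrictions are $\cF\otimes B$ and $B'\otimes\cF$, for non zero subspaces $B\subset\cF(y)$ and $B'\subset\cF(x)$. The fiber of $\cA$ at $(x,y)$ is then $\cF(x)\otimes B=B'\otimes\cF(y)$. This forces $B=\cF(y)$, so $\cA$ has rank $r$. \qed

\subsection{Proof of Item~(2) of Proposition~\ref{square}}\label{sub:two}
Let $\Omega:=D_1D_2$. By~\eqref{deltabox},
\begin{equation}\label{mixed}
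\Delta(\cV)\Omega=-4mrn\le0.
\end{equation}

\smallskip\noindent\emph{Step 1: $\cV$ is $D_2\Omega$-semistable.}
Apply Proposition~\ref{walls} with $H_t:=tD_1+D_2$ and $\Omega_t:=\Omega$. Since $3\gamma_1=(D_1+D_2)^3$, it suffices to show that there is no wall. Let $\lambda=a_1D_1+a_2D_2$ be a non zero element of $\NS(S\times S)$ with $\lambda\gamma_t=0$ and $t>0$. Then $a_1+ta_2=0$, and hence $\lambda^2\Omega=8m^2a_1a_2<0$. By~\eqref{mixed}, $(t,\lambda)$ is not a wall.

\smallskip\noindent\emph{Step 2: $\cV_y:=\cV|_{S\times\{y\}}$ is semistable for all but finitely many $y\in S$.}
Since $\cV$ is reflexive, its restriction to any prime divisor is torsion free. In particular local parameters at $y$ form a $\cV$-regular sequence, so $\cV$ is flat over the second factor. Thus the locus where $\cV_y$ is semistable is open.

Suppose that its complement contains an irreducible curve $C$. The fiber of $\cV$ over the generic point of $C$ is torsion free and not semistable, so it has a quotient of smaller slope. This extends to a quotient $\cB$ of $\cV|_{S\times C}$. If $b$ is the rank of $\cB$ on $S\times C$, then for general $y\in C$
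\[
\nu:=\bigl(rc_1(\cB_y)-bc_1(\cV_y)\bigr)D<0.
\]
View $\cB$ as a sheaf on $S\times S$. Then
\[
\ch_1(\cB)=b[S\times C],\qquad \ch_2(\cB)\Omega=(CD)\,\bigl(c_1(\cB_y)D\bigr).
\]
For the second equality, restrict to $S\times\Gamma$, where $\Gamma$ is a general member of a very ample multiple of $D$. There $\cB$ becomes the direct sum of the $\cB_y$ for $y\in C\cap\Gamma$, each supported on a divisor with trivial normal bundle.

Let $\cV':=\ker(\cV\to\cB)$. Since $[S\times C]^2\Omega=0$, we get
\[
\Delta(\cV')\Omega=\Delta(\cV)\Omega+2(CD)\nu<0.
\]
On the other hand $[S\times C]D_2\Omega=0$, so the subsheaf $\cV'$ has the same $D_2\Omega$-slope as $\cV$. By Step~1 it is $D_2\Omega$-semistable. This contradicts~\eqref{bog}.

\smallskip\noindent\emph{Step 3: conclusion.}
We have $\ch(\cV_y)=r_0\ch(\cF)+n\eta$. By Step~2 and Lemma~\ref{mukai}, $n=0$ and $\cV_y\cong\cF^{\oplus r_0}$ for all $y$ in an open set $U\subset S$ with finite complement. Let $\cN$ be the double dual of $\pr_{2*}(\pr_1^*\cF^\vee\otimes\cV)$, a vector bundle on $S$. By cohomology and base change, evaluation is an isomorphism $\cF\boxtimes\cN\to\cV$ over $S\times U$. Both sheaves are reflexive, so they are isomorphic on $S\times S$.

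The hypotheses are symmetric in the two factors, so we also have $\cV|_{\{x\}\times S}\cong\cF^{\oplus r_0}$ for general $x$. Therefore $\cN^{\oplus r_0}\cong\cF^{\oplus r_0}$, and $\cN\cong\cF$ by the Krull--Schmidt theorem. \qed

\section{Stable vector bundles on Hilbert squares}\label{sec:hilb}

\subsection{Main results}
In this section we keep the hypotheses of Theorem~\ref{hilb}, and we set $X:=S^{[2]}$ and $r:=r_0^2$.

On a polarized $K3$ surface, every algebraic Mukai vector of positive rank and square $-2$ is the Mukai vector of a semistable vector bundle~\cite[Theorem~2.1]{Ku}. Let $\cF$ be such a bundle for the vector $(r_0,D,(m+1)/r_0)$. It is stable because $c_1(\cF)$ generates $\Pic(S)$. Being simple with $\chi(\cF,\cF)=2$, it is spherical.

Let $\tau\colon Y\to S\times S$ be the blow up of the diagonal, with exceptional divisor $E$. The exchange of factors lifts to an involution of $Y$, and the quotient map $p\colon Y\to X$ is a flat double cover ramified along $E$. The involution acts on $\tau^*(\cF\boxtimes\cF)$ by exchanging the factors. This gives a decomposition
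\[
p_*\tau^*(\cF\boxtimes\cF)=\cE^+\oplus\cE^-
\]
into invariant and anti-invariant parts, which are vector bundles of rank $r$.

\begin{prp}\label{basic}
Let $b^\pm:=r_0(r_0\mp1)/2$. Then
\begin{enumerate}
\item $c_1(\cE^\pm)=r_0L-b^\pm\delta$ and $\Delta(\cE^\pm)=\frac{r(r-1)}{12}c_2(X)$,
\item $R\tau_*p^*(\cE^+)^\vee\cong\cF^\vee\boxtimes\cF^\vee$, compatibly with the involution,
\item $End^0(\cE^+)$ has no cohomology.
\end{enumerate}
\end{prp}

For a torsion free sheaf $\cG$ on $X$, let $\wh\cG:=(\tau_*p^*\cG)^{\vee\vee}$. This is a reflexive sheaf on $S\times S$. For $\cG=\cE^\pm$ it is $\cF\boxtimes\cF$, since the two agree off the diagonal.

\begin{prp}\label{transfer}
The class $H$ is ample. Let $\cG$ be a vector bundle on $X$ of rank $r$ with $\Delta(\cG)=\frac{r(r-1)}{12}c_2(X)$.
\begin{enumerate}
\item If $\cG$ is $H$-stable, then $\wh\cG$ is semistable.
\item If $\wh\cG$ is stable, then $\cG$ is $H$-stable.
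\end{enumerate}
\end{prp}

We prove the two propositions, and then Theorem~\ref{hilb}.

\subsection{Proof of Proposition~\ref{basic}}
Let $\cQ^+$ and $\cQ^-$ be the pull-backs to $E$ of $\bigwedge^2\cF$ and $\Sym^2\cF$ respectively. They have ranks $b^+$ and $b^-$. Near a point of $E$, choose an anti-invariant equation $z$ of $E$. Choose also a frame of $\tau^*(\cF\boxtimes\cF)$ made of invariant sections $s_j$ and anti-invariant sections $a_l$. Along $E$ these span $\cQ^-$ and $\cQ^+$ respectively. Then $\{s_j,za_l\}$ is a frame of $\cE^+$, and $\{zs_j,a_l\}$ is a frame of $\cE^-$. Hence we have exact sequences
\begin{equation}\label{modif}
0\lra p^*\cE^\pm\lra\tau^*(\cF\boxtimes\cF)\lra\cQ^\pm\lra0.
\end{equation}

(1): We omit $\tau^*$ in front of cohomology classes. Let $\epsilon:=[E]=p^*\delta$ and $\theta:=(D_1+D_2)/r_0=p^*L/r_0$. On $E$ we have $c_1(\cQ^\pm)=b^\pm\theta|_E$. So on $Y$ the class $\ch(\cQ^\pm)$ agrees with $b^\pm\exp(\theta)(1-\exp(-\epsilon))$ up to $\ch_2$. By~\eqref{deltabox} and~\eqref{modif},
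\[
\exp(-\theta)\,p^*\ch(\cE^\pm)=r-b^\pm\epsilon+\Bigl(\frac{b^\pm}{2}\epsilon^2-(r-1)(\eta_1+\eta_2)\Bigr)+\cdots.
\]
Since $p^*$ is injective, this gives $c_1(\cE^\pm)$. Since $b^\pm(r-b^\pm)=r(r-1)/4$, it also gives
\[
p^*\Delta(\cE^\pm)=\frac{r(r-1)}{12}\bigl(24(\eta_1+\eta_2)-3\epsilon^2\bigr).
\]
Finally, the inclusions of $p^*\Omega^1_X$ and $\tau^*\Omega^1_{S\times S}$ in $\Omega^1_Y$ have cokernels $\cO_E(-E)$ and $\cO_E(2E)$, whose $\ch_2$ are $-\frac32\epsilon^2$ and $\frac32\epsilon^2$. Hence $p^*c_2(X)=24(\eta_1+\eta_2)-3\epsilon^2$, as required.

(2): Dualizing~\eqref{modif} we get
\[
0\lra\tau^*(\cF^\vee\boxtimes\cF^\vee)\lra p^*(\cE^+)^\vee\lra Hom_{\cO_E}(\cQ^+,\cO_E(E))\lra0.
\]
The first map is equivariant. The last term restricts to a sum of copies of $\cO(-1)$ on the fibers of $E\to\Diag$, so it is killed by $R\tau_*$.

(3): By the projection formula and~(2),
\begin{align*}
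H^*\bigl(X,(\cE^+)^\vee\otimes(\cE^+\oplus\cE^-)\bigr)
&\cong H^*\bigl(Y,p^*(\cE^+)^\vee\otimes\tau^*(\cF\boxtimes\cF)\bigr)\\
&\cong H^*\bigl(S\times S,End(\cF)\boxtimes End(\cF)\bigr).
\end{align*}
The space $H^*(S,End(\cF))$ has dimension $2$ and lies in even degrees. Taking invariants, we find that $H^*(X,End(\cE^+))\cong\Sym^2H^*(S,End(\cF))$ has dimension $3$. This is already the dimension of the summand $H^*(X,\cO_X)$. \qed

\subsection{Proof of Proposition~\ref{transfer}}
Let $H_t:=L-tc\delta$. Note that $q(H_t)>0$ for $t\in[0,1]$, because $m>c^2$. We claim that for $t\in(0,1]$ and $0\ne\lambda\in\NS(X)$,
\begin{equation}\label{gap}
q(\lambda,H_t)=0\quad\Longrightarrow\quad -q(\lambda)>c\ge r^4.
\end{equation}
Indeed, write $\lambda=aL-b\delta$. Then $ma=tcb$, so we may assume that $a,b>0$. We get $b\ge ma/c>ca\ge c$. Since $c\in\frac12\ZZ$, it follows that $b-ca\ge\frac12$. Therefore
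\[
-q(\lambda)=2(b^2-ma^2)\ge2b(b-ca)\ge b>c.
\]

The criterion of Hassett and Tschinkel~\cite[\S6]{HT} gives the following. Let $g$ be an ample class on a variety of Type $K3^{[2]}$, and let $M$ be a divisor class with $q(M)>0$ and $q(M,g)>0$. Suppose that $q(M,\rho)>0$ for every integral divisor class $\rho$ with $q(\rho)\in\{-2,-10\}$ and $q(g,\rho)>0$. Then $M$ is ample.

Now $H_t$ is ample for small $t>0$, because $-\delta$ is relatively ample for the Hilbert--Chow morphism. By~\eqref{gap}, if $q(\rho)\in\{-2,-10\}$ then $q(H_t,\rho)$ does not vanish for $t\in(0,1]$. Hence $H_t$ is ample for all $t\in(0,1]$, and in particular $H=H_1$ is ample.

Let $\Omega_t:=H_t^2/q(H_t)$ and $\gamma_t:=H_t\Omega_t$. The Fujiki relations $\alpha^4=3q(\alpha)^2$ and $c_2(X)\alpha^2=30q(\alpha)$ (see~\cite[\S5]{HT}) give, for $\lambda\in H^2(X)$,
\[
\lambda\gamma_t=3q(\lambda,H_t),\qquad
\lambda^2\Omega_t=q(\lambda)+\frac{2q(\lambda,H_t)^2}{q(H_t)},\qquad
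\Delta(\cG)\Omega_t=\frac52r(r-1).
\]
Thus $\gamma_t$ is affine in $t$. A wall for $\cG$ would have $q(\lambda,H_t)=0$ and $-q(\lambda)\le\frac58r^3(r-1)$, which~\eqref{gap} excludes. By Proposition~\ref{walls}, it remains to show that $\wh\cG$ is semistable if $\cG$ is $L$-semistable, and that $\cG$ is $L$-stable if $\wh\cG$ is stable.

A subsheaf $\cA\subset\cG$ gives a subsheaf $\wh\cA\subset\wh\cG$ of the same rank as $\cA$, and by the projection formula
\[
c_1(\wh\cA)(D_1+D_2)^3=2c_1(\cA)L^3.
\]
This proves the second assertion. For the first, suppose that $\wh\cG$ is not semistable. Its maximal destabilizing subsheaf is unique, hence invariant under the involution. Since $p$ is \'etale on $Y\setminus E$, this subsheaf descends to $X\setminus p(E)$. So it agrees off the diagonal with $\wh\cA$, for some $\cA\subset\cG$. By the displayed equality, $\cG$ is not $L$-semistable. \qed

\subsection{Proof of Theorem~\ref{hilb}}\label{sub:unique}
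By Propositions~\ref{square}(1) and~\ref{transfer}, the class $H$ is ample and both $\cE^+$ and $\cE^-$ are $H$-stable. By Proposition~\ref{basic}, $\cE^+$ satisfies~\eqref{invarhilb} and $End^0(\cE^+)$ has no cohomology.

Let $\cG$ be any $H$-stable vector bundle satisfying~\eqref{invarhilb}, so that $\ch_{\le2}(\cG)=\ch_{\le2}(\cE^+)$. We must prove that $\cG\cong\cE^+$. Let
\[
\cW:=\tau_*p^*\cG^\vee,\qquad \cV:=\cW^{\vee\vee}.
\]
The sheaf $\cV$ is semistable, by Proposition~\ref{transfer} applied to $\cG^\vee$. By Grothendieck--Riemann--Roch, $\ch_{\le2}(R\tau_*p^*\cG^\vee)$ depends only on $\ch_{\le2}(\cG)$. Hence it equals $\ch_{\le2}(\cF^\vee\boxtimes\cF^\vee)$, by Proposition~\ref{basic}(2). The fibers of $\tau$ have dimension at most one and $\cW$ is torsion free, so in the Grothendieck group
\[
[\cV]=[R\tau_*p^*\cG^\vee]+[R^1\tau_*p^*\cG^\vee]+[\cV/\cW].
\]
The last two sheaves are supported on the diagonal. If $n\ge0$ is the sum of their lengths at its generic point, then
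\[
\ch_{\le2}(\cV)=\ch_{\le2}(\cF^\vee\boxtimes\cF^\vee)+n[\Diag].
\]
Proposition~\ref{square}(2), applied to $\cF^\vee$, gives $\cV\cong\cF^\vee\boxtimes\cF^\vee$ and $n=0$.

Since $n=0$, we have $\cW=\cV$ outside a proper closed subset of the diagonal. The preimage of that subset has codimension at least $2$ in $Y$. Away from it, the evaluation $\tau^*\cW\to p^*\cG^\vee$ is a non zero map of vector bundles $\tau^*(\cF^\vee\boxtimes\cF^\vee)\to p^*\cG^\vee$. This map extends to $Y$ by Hartogs' theorem. Dualizing it, we get
\[
0\ne\Hom\bigl(p^*\cG,\tau^*(\cF\boxtimes\cF)\bigr)=\Hom(\cG,\cE^+)\oplus\Hom(\cG,\cE^-).
\]
We have $c_1(\cG)-c_1(\cE^-)=r_0\delta$ and $\delta H^3>0$. So $\cG$ has larger slope than $\cE^-$, and $\Hom(\cG,\cE^-)=0$ by stability. Thus there is a non zero map $\cG\to\cE^+$. It is an isomorphism, because these are stable vector bundles of the same slope. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:end}

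\subsection{Summary}
If $r_0=1$ the theorem says only that $h$ determines a line bundle, so we assume that $r_0\ge2$. Let $\cK^{\rm good}\subset\cK^i_e$ be the set of points at which the conclusions of Theorem~\ref{main} hold. We show that $\cK^{\rm good}$ is Zariski dense and constructible. It then contains a dense open subset, which proves the theorem.

\subsection{Density}
For an integer $k\ge r_0^7$ let
\[
c:=\frac{r_0-1}{2}+kr_0,\qquad m:=c^2+\frac{e}{2i^2}.
\]
Let $j\in\{0,1,2,3\}$ be the residue of $r_0$ modulo $4$. In all four cases, \eqref{congr} says that $e/(2i^2)$ belongs to $\frac14((2-j)r_0-5)+r_0\ZZ$. Since $c^2\in\frac14(r_0-1)^2+r_0\ZZ$, we get
\[
m+1\in r_0\,\frac{r_0-j}{4}+r_0\ZZ=r_0\ZZ.
\]
Thus $m$ is an integer, and Theorem~\ref{hilb} applies to every polarized $K3$ surface $(S,D)$ of degree $2m$ with $\Pic(S)=\ZZ D$.

Let $h:=i(L-c\delta)$, an ample class on $S^{[2]}$ with $q(h)=2i^2(m-c^2)=e$. The number $ic$ is an integer, and it is odd if $i=2$. Moreover $H^2(S^{[2]};\ZZ)=H^2(S;\ZZ)\oplus\ZZ\delta$, and $D$ is primitive in the unimodular lattice $H^2(S;\ZZ)$. It follows that $h$ is primitive of divisibility $i$, so $[(S^{[2]},h)]\in\cK^i_e$. Tensoring by the line bundle of class $k\delta$ turns~\eqref{invar} into~\eqref{invarhilb}, and it affects neither stability nor $End^0$. Hence $[(S^{[2]},h)]\in\cK^{\rm good}$.

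Suppose that the Zariski closure $\Sigma$ of $\cK^{\rm good}$ is not all of $\cK^i_e$. By local Torelli, the Hilbert squares of small deformations of $(S,D)$ form a hypersurface in the $20$-dimensional deformation space of $(S^{[2]},h)$. A very general deformation of $(S,D)$ has cyclic Picard group. Hence this hypersurface maps, with finite fibers, into a $19$-dimensional irreducible component $\Sigma_k$ of $\Sigma$. By~\eqref{lattice}, the N\'eron--Severi lattice at a very general point of $\Sigma_k$ has discriminant $-4m$. Since $m$ increases with $k$, the infinitely many components $\Sigma_k$ are pairwise distinct, which is absurd.

\subsection{Constructibility}
Choose a smooth polarized family $\cX\to T$, with $T$ of finite type, whose moduli map $T\to\cK^i_e$ is surjective. By Maruyama's theorem~\cite{Ma} (see also~\cite[Theorem~4.4]{La}), the semistable vector bundles on the fibers of such a family with given rank, $c_1h^3$ and $\ch_2h^2$ form a bounded set. Local freeness, stability and~\eqref{invar} are open conditions in flat families. So there are a morphism $Q\to T$ of finite type and a vector bundle on $\cX\times_TQ$ which parametrizes, possibly with repetitions, exactly the stable vector bundles on the fibers of $\cX\to T$ that satisfy~\eqref{invar}.

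Let $Q'\subset Q$ be the closed subset where $End^0$ has non zero cohomology. Let $Q''\subset Q\times_TQ$ be the set of pairs of non isomorphic bundles. It is open, since by stability it is the locus where $\Hom$ vanishes. Then $\cK^{\rm good}$ is the image of $Q$ in $\cK^i_e$ minus the images of $Q'$ and $Q''$. It is constructible by Chevalley's theorem. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
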